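\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal segmentation under unknown heteroscedastic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the choice of a piecewise polynomial fit among exponentially many segmentations, when each observation has its own unknown variance. We show that a resampling penalty, computed separately on each segment, satisfies a non-asymptotic oracle inequality in which every segment is charged according to its own noise level. No assumption is made on the variances. We then determine the best factor that any estimator can have in such an inequality. For segments of at least $\ell$ points and polynomials with $r$ coefficients, it is of order $\ell(n^{2/(\ell-r+2)}-1)$ for Gaussian errors, and $n/\ell$ for errors that are only centered. For symmetric errors, it drops from a power of $n$ to $\ln n$ at $\ell=\log_2 n$. Finally, we derive adaptive rates over total variation classes and an oracle inequality for a form of cross-validation.
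\end{abstract}

\section{Introduction}

Estimating a signal with abrupt changes from $n$ noisy observations amounts to choosing a partition of the design into intervals. The choice is successful if the resulting fit has a risk comparable to that of the best partition \cite{DJ}. A guarantee of this kind is called an oracle inequality. The difficulty is that there are exponentially many partitions, so that some of them fit the noise very well.

When the variance is a constant $\sigma^2$, the problem is well understood. A penalty of order $\sigma^2D\ln(en/D)$ for $D$ segments is sufficient \cite{BM,Leb}, the logarithm disappears for dyadic trees \cite{Don}, and $\sigma^2$ need not be known \cite{BGH}. When the variances differ, one can replace $\sigma^2$ by the largest of them (see \cite{CDM} for a recent use of this idea). Every segment is then charged at the price of the noisiest observation, and this price has to be known or calibrated.

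Procedures that adapt to unknown variances exist for small collections of estimators. Resampling penalties do so for polynomially many histograms on a random design \cite{Arl}, and other methods are given in \cite{Gen,GP}. Arlot and Celisse \cite{AC} posed the problem for the exponential collection of all segmentations, with no constraint on the variances. They proposed cross-validation procedures and showed their adaptivity by simulation. Pein, Sieling and Munk \cite{PSM} later obtained a theory of change-point inference, assuming that the variance changes only where the mean does. Self-normalized scans \cite{WP,Fry} allow more general noise, but they give significance statements and no risk bound. The estimators of Baraud and Maillard \cite{BaMa} have $\ell_1$ risk bounds on a given class of functions, in terms of a global average of the noise moments. To our knowledge, it has remained open which oracle inequalities are possible in the setting of \cite{AC}.

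In this article, we answer this question. We first show that the risk of the best segmentation is out of reach, even with known variances, because of the noise next to the change-points. This leads to a benchmark in which the variance of a segment is the largest average variance over its initial and final parts. For trees, it is equivalent to the best risk itself. We prove that a simple penalized criterion, computable in $O(n^2)$ operations, achieves this benchmark within an explicit factor. Lower bounds valid for all estimators show that the factor has the optimal order for Gaussian errors and for centered errors, and locate its sharp transition for symmetric errors. In particular, for Gaussian errors, a logarithmic factor is attainable if and only if the segments have at least of order $\ln n$ points. With segments of two points, as allowed in \cite{AC}, the optimal factor is $n^{2/3}$.

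\section{A general segmentation algorithm}\label{sec.algo}

We observe
\[ Y_i=\mu_i+\eps_i,\qquad i\in[n]=\{1,\dots,n\}, \]
where the $\eps_i$ are independent and centered, with variances $\sigma_i^2\in[0,\infty)$. Both $\mu$ and $\sigma$ are unknown and arbitrary. The loss is the squared Euclidean norm $\|\muh-\mu\|^2$, and $\|x\|_J$ is the norm of the restriction of $x$ to $J$.

Fix an integer $r\ge1$. For an interval $J\subset[n]$, let $\cP_J\subset\R^J$ be the space of restrictions to $J$ of polynomials of degree less than $r$. Let $\Pi_J$ be the orthogonal projection onto $\cP_J$, and put
\[ Q_J(x)=\|x-\Pi_Jx\|_J^2,\qquad \bar\sigma_J^2=|J|^{-1}\|\sigma\|_J^2 . \]
We are given a family $\cC$ of intervals, called cells, with $[n]\in\cC$. All cells have at least $\ell$ points, where $\ell>r$. Let $\cM$ be the set of partitions of $[n]$ into cells. For $m\in\cM$, the least-squares estimator $\muh_m$ equals $\Pi_IY$ on each $I\in m$.

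The contribution of a cell $I$ to the variance of $\muh_m$ is $\E\|\Pi_I\eps\|^2$. It can be estimated by resampling the residuals $e=Y-\Pi_IY$ with independent random signs $W_i$ \cite{Wu}, which gives
\[ \E_W\bigl\|\Pi_I(W_ie_i)_{i\in I}\bigr\|^2=\sum_{i\in I}(\Pi_I)_{ii}\,e_i^2 . \]
This equals $Q_I(Y)/|I|$ when $r=1$. It is of the same order for every $r$, by Lemma~\ref{lem.poly} below. We multiply this estimate by a factor that depends on the length of the cell.

\begin{algorithm}[Local penalization]\label{algo}\leavevmode
\begin{enumerate}
\item Choose positive factors $(t_k)_{k\ge\ell}$.
\item For each $m\in\cM$, define
\[ \pen(m)=\sum_{I\in m}t_{|I|}\,\frac{Q_I(Y)}{|I|}. \]
\item Select $\mh\in\arg\min_{m\in\cM}\{\|Y-\muh_m\|^2+\pen(m)\}$ and return $\muh=\muh_{\mh}$.
\end{enumerate}
\end{algorithm}

\begin{remark}\leavevmode
\begin{enumerate}
\item The criterion is a sum over cells. For fixed $r$, dynamic programming minimizes it in $O(n^2)$ operations.
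\item Resampling estimates of overfitting go back to Efron \cite{Ef83}. Their cell-by-cell use as a penalty for heteroscedastic data is due to Arlot \cite{Arl}, with a constant factor in place of $t_k$.
\item For Gaussian errors, $t_k$ will behave like a squared Student quantile with $k-r$ degrees of freedom. Such quantiles appear in \cite{BGH,PSM}, where the variance is constant on the relevant set of observations. Here it may vary arbitrarily inside a cell.
\end{enumerate}
\end{remark}

\section{The benchmark}\label{sec.bench}

We need three elementary facts about polynomials on a grid. A prefix of an interval is a subinterval containing its first point, and a suffix is one containing its last point.

\begin{lemma}\label{lem.poly}
There is a constant $\kappa\ge1$, depending only on $r$, such that the following holds for every interval $J$ with $k$ points, every $p\in\cP_J$ and every $x\in\R^J$.
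\begin{enumerate}
\item[(i)] If $|p|_{(1)}\le\dots\le|p|_{(k)}$ are the ordered values of $|p_i|$, then $\|p\|_\infty\le\kappa(k/j)^{r-1}|p|_{(j)}$ for $r\le j\le k$.
\item[(ii)] $\|p\|_\infty^2\le\kappa\|p\|^2/k$. Consequently, $1/k\le(\Pi_J)_{ii}\le\kappa/k$.
\item[(iii)] $\|\Pi_Jx\|^2\le(\kappa/k)\max_K(\sum_{i\in K}x_i)^2$, where $K$ ranges over the prefixes of $J$. The same holds with suffixes.
\end{enumerate}
\end{lemma}

\begin{proof}
We enlarge $\kappa$ as needed. Among the $j$ points where $|p|$ is smallest, there are $r$ points at mutual distances at least $\lfloor j/r\rfloor\ge j/(2r)$. Lagrange interpolation at these points gives (i).

If $k\ge2r$, (i) with $j=\lceil k/2\rceil$ shows that at least $k/2$ of the $|p_i|$ exceed a constant times $\|p\|_\infty$. If $k<2r$, use $\|p\|_\infty\le\|p\|$. This proves (ii), since $(\Pi_J)_{ii}=\max\{p_i^2:p\in\cP_J,\|p\|=1\}$ and $\cP_J$ contains the constants.

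Finally, $p$ has at most $r$ monotone pieces. Summation by parts thus gives $|\langle p,x\rangle|\le(2r+1)\|p\|_\infty\max_K|\sum_{i\in K}x_i|$, and (iii) follows from (ii).
\end{proof}

By Lemma~\ref{lem.poly}(ii), the risk of a fixed partition satisfies
\begin{equation}\label{eq.risk}
\sum_{I\in m}\bigl(Q_I(\mu)+\bar\sigma_I^2\bigr)\le\E\|\muh_m-\mu\|^2\le\sum_{I\in m}\bigl(Q_I(\mu)+\kappa\bar\sigma_I^2\bigr).
\end{equation}
One would like to compete with the minimum of this risk over $m$. When change-points may be placed anywhere, this is impossible.

\begin{proposition}\label{prop.edge}
Let $n=(D+1)N$ with $D\ge1$, let $\cC$ consist of all intervals with at least $\ell$ points, and assume that $1\le k\le N/2$ and $\ell\le N/2$. There is a vector $\sigma\in\{0,1\}^n$ such that, with Gaussian errors, every estimator $\widetilde\mu$ (which may depend on $\sigma$) satisfies
\[ \E\|\widetilde\mu-\mu\|^2\ge\frac D7\qquad\text{and}\qquad\min_{m\in\cM}\E\|\muh_m-\mu\|^2\le\frac{2\kappa Dk}{N} \]
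for some $\mu$ that is constant on the cells of a partition $m\in\cM$ with $D+1$ cells.
\end{proposition}

\begin{proof}
Let $\sigma$ be the indicator of the union of the blocks $K_j=\{jN+1,\dots,jN+k\}$, $1\le j\le D$. For $\omega\in\{0,1\}^D$, put
\[ \mu^\omega_i=k^{-1/2}\sum_{j=1}^D\one\{i>jN+\omega_jk\}. \]
This signal is constant on $D+1$ intervals of length at least $N/2$, so \eqref{eq.risk} gives the second inequality.

Draw $\omega$ uniformly. Only the observations in $K_j$ depend on $\omega_j$, and their two possible mean vectors are at distance $1$. The two densities therefore have overlap $2\Phi(-1/2)$, where $\Phi$ is the standard normal distribution function. The squared distances from any point to the two means sum to at least $1/2$. Hence the Bayes risk on each $K_j$ is at least $\Phi(-1/2)/2>1/7$.
\end{proof}

With $k=D=1$, the ratio of the two risks is of order $n$, which the raw data $Y$ already achieve. With $k=1$ and $D+1=N=\sqrt n$, we see that an additive remainder $o(\sqrt n)\max_i\sigma_i^2$ does not restore a factor $o(\sqrt n)$.

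The example shows that locating a change-point costs the variance of the adjacent observations, at whatever scale $k$ this variance is large. Accordingly, we call \emph{edges} of a cell $I$ the interval $I$ itself and the nonempty sets $I\cap J$ with $J\in\cC$ and $J\not\subset I$. Every edge is a prefix or a suffix of $I$. Our benchmark is
\begin{equation}\label{eq.bench}
R(m)=\sum_{I\in m}\bigl(Q_I(\mu)+v_I\bigr),\qquad v_I=\max\{\bar\sigma_K^2:K\text{ is an edge of }I\}.
\end{equation}
In Proposition~\ref{prop.edge} we have $\min_mR(m)\le D+1$, which is the order of the unavoidable risk.

\subsection*{Examples of collections}
\begin{enumerate}
\item \emph{All segmentations.} Here $\cC$ consists of all intervals with at least $\ell$ points. We have $\bar\sigma_I^2\le v_I\le\max_{i\in I}\sigma_i^2$. Thus $R(m)$ is equivalent to the risk of $\muh_m$ whenever $\sigma$ varies by a bounded factor inside each cell of $m$, however much it varies between cells. This covers the true partition in the model of \cite{PSM}.
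\item \emph{Trees.} If any two cells are nested or disjoint, as dyadic intervals are, the only edge of $I$ is $I$. Then $v_I=\bar\sigma_I^2$, and $R(m)\le\E\|\muh_m-\mu\|^2\le\kappa R(m)$ for every $\sigma$.
\item \emph{Trees in higher dimension.} For $r=1$, any fixed recursive partition of the design, such as a quadtree, reduces to the previous example by ordering the points depth first.
\end{enumerate}

\section{Main results}\label{sec.main}

We consider three assumptions on the errors. None of them restricts $\sigma$.
\begin{enumerate}
\item[\textbf{(Ag)}] Gaussian errors: $\eps_i\sim\mathcal N(0,\sigma_i^2)$.
\item[\textbf{(As)}] Symmetric errors: $\eps_i$ and $-\eps_i$ have the same law, which may depend on $i$.
\item[\textbf{(Ac)}] Centered errors: nothing is assumed beyond Sect.~\ref{sec.algo}.
\end{enumerate}

\begin{theorem}\label{th.oracle}
There are constants $c$ and $C$, depending only on $r$ (and on $\eta$ in case (b)), such that Algorithm~\ref{algo} satisfies
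\begin{equation}\label{eq.oracle}
\E\|\muh-\mu\|^2\le C\min_{m\in\cM}\sum_{I\in m}\left[\Bigl(1+\frac{t_{|I|}}{|I|}\Bigr)Q_I(\mu)+t_{|I|}\,v_I\right]+C\delta\|\sigma\|^2
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] \textup{(Ag)} holds, $n^{1/3}\le a\le n$, $t_k\ge ck(a^{2/(k-r)}-1)$ and $\delta=1/a$.
\item[(b)] \textup{(As)} holds, $0<\eta<1$, $t_k\ge c\ln n$ and $\delta=n^{-1}+2^{-(1-\eta)\ell}$.
\item[(c)] \textup{(Ac)} holds, $t_k\ge\ln n$ and $\delta=1/\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $w_k=t_k/k$. In case (a), $t_k\ge2c\ln a\ge(2c/3)\ln n$. Taking $c\ge2$, we have $t_k\ge\ln n$ and $\delta\ge1/n$ in all cases. Fix $m\in\cM$, let $f$ equal $\Pi_I\mu$ on each $I\in m$, and set
\[ b=\mu-f,\qquad z=Y-f=b+\eps,\qquad g=\muh-f. \]
Note that $\|b\|^2=\sum_{I\in m}Q_I(\mu)$.

\medskip\noindent\emph{1. A deterministic bound.}
By definition of $\mh$, we have $\|z-g\|^2+\pen(\mh)\le\|z\|^2+\pen(m)$. On each nonempty piece $K=I\cap J$, with $I\in m$ and $J\in\mh$, the vector $g$ belongs to $\cP_K$. Hence $2\langle z,g\rangle\le\|g\|^2/2+2\sum_K\|\Pi_Kz\|^2$, and
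\[ \tfrac12\|g\|^2\le\pen(m)-\pen(\mh)+2\sum_K\|\Pi_Kz\|^2. \]
Call $K$ \emph{inner} if $J\subset I$, and \emph{outer} otherwise. An inner piece is a cell $J$ of $\mh$ on which $Q_J(Y)=Q_J(z)$. For a constant $M\ge4$ to be chosen, and for every $J\in\cC$, define
\[ \Delta_J=\bigl(2\|\Pi_Jz\|^2-w_{|J|}Q_J(z)-M\|b\|_J^2\bigr)_+ . \]
On outer pieces we use $\|\Pi_Kz\|^2\le2\|b\|_K^2+2\|\Pi_K\eps\|^2$. Since $\|\muh-\mu\|^2\le2\|b\|^2+2\|g\|^2$, we obtain
\begin{equation}\label{eq.basic}
\|\muh-\mu\|^2\le(2+4M)\|b\|^2+4\pen(m)+16\sum_{K\text{ outer}}\|\Pi_K\eps\|^2+4\sum_{J\in\mh}\Delta_J .
\end{equation}

\medskip\noindent\emph{2. The penalty and the outer pieces.}
Since $\E Q_I(Y)\le Q_I(\mu)+|I|\bar\sigma_I^2$, we have
\[ \E\pen(m)\le\sum_{I\in m}\bigl(w_{|I|}Q_I(\mu)+t_{|I|}v_I\bigr). \]
Each $I\in m$ contains at most two outer pieces, a prefix and a suffix, and they are edges of $I$. Consider the edges of $I$ that are prefixes with length in $[2^j,2^{j+1})$, and let $K^*$ be the longest one. By Lemma~\ref{lem.poly}(iii) and Doob's inequality, the maximum of $\|\Pi_K\eps\|^2$ over these edges has expectation at most $4\kappa2^{-j}\|\sigma\|_{K^*}^2\le8\kappa v_I$. Suffixes are treated in the same way. Summing over $j$ gives
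\[ \E\sum_{K\text{ outer}}\|\Pi_K\eps\|^2\le16\kappa(1+\log_2n)\sum_{I\in m}v_I\le48\kappa\sum_{I\in m}t_{|I|}v_I . \]
It remains to bound $\E\sum_{J\in\mh}\Delta_J$ by a constant times $\delta\|\sigma\|^2+\|b\|^2$. Since $Q_J(z)\ge Q_J(\eps)/2-\|b\|_J^2$, we have
\begin{equation}\label{eq.delta}
\Delta_J\le\bigl(4\|\Pi_J\eps\|^2-\tfrac w2Q_J(\eps)\bigr)_+\qquad\text{if }0\le w\le\min(w_{|J|},M-4).
\end{equation}

\medskip\noindent\emph{3. Centered errors.}
Cut $[n]$ into consecutive blocks of length $\ell$, the last one possibly shorter. For a block $B$, let $Z_B$ be the largest absolute sum of the $\eps_i$ over a subinterval of $B$. Doob's inequality gives $\E Z_B^2\le16\|\sigma\|_B^2$. A cell $J$ meets at most $3|J|/\ell$ blocks. By Lemma~\ref{lem.poly}(iii) and the Cauchy--Schwarz inequality,
\[ \|\Pi_J\eps\|^2\le\frac{3\kappa}{\ell}\sum_{B\cap J\ne\emptyset}Z_B^2 . \]
Each block meets at most two cells of $\mh$. So \eqref{eq.delta} with $w=0$ gives $\E\sum_{J\in\mh}\Delta_J\le384\kappa\|\sigma\|^2/\ell$, which proves (c).

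\medskip\noindent\emph{4. Long cells, in cases (a) and (b).}
From now on we bound the larger sum $\sum_{J\in\cC}\E\Delta_J$. As in \cite{Ef69}, write $\eps_i=W_i|\eps_i|$, with independent uniform signs $W_i$ that are independent of the moduli. Let $k_0=12r\kappa\ln n$, and let $J$ have length $k\ge k_0$. For a unit vector $p\in\cP_J$, Hoeffding's inequality shows that
\[ \langle p,\eps\rangle^2\le6\ln n\sum_{i\in J}p_i^2\eps_i^2\le\frac{6\kappa\ln n}{k}\|\eps\|_J^2, \]
except with probability $2n^{-3}$, conditionally on the moduli. Apply this to an orthonormal basis of $\cP_J$. Except with conditional probability $2rn^{-3}$, we get $\|\Pi_J\eps\|^2\le k_0\|\eps\|_J^2/(2k)$, and therefore $\|\Pi_J\eps\|^2\le(k_0/k)Q_J(\eps)$.

Take $M\ge12$, and $c$ large enough for $t_k\ge8k_0$. Then \eqref{eq.delta} with $w=8k_0/k$ gives $\E\Delta_J\le8rn^{-3}\|\sigma\|^2$. The long cells contribute at most $8r\|\sigma\|^2/n$ in total.

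\medskip\noindent\emph{5. Short cells, in case (b).}
Choose $\gamma\in(0,1/2)$ with binary entropy $H(\gamma)\le\eta/2$, and put $w=8\kappa^2(2/\gamma)^{2r-1}$. Take $M\ge4+w$ and $c\ge12r\kappa w$, so that \eqref{eq.delta} applies to every cell $J$ of length $k<k_0$. With $p=\Pi_J\eps$, it gives $\Delta_J\le4\|\eps\|_J^2$, and $\Delta_J=0$ unless
\begin{equation}\label{eq.cone}
Q_J(\eps)<\kappa^{-2}(\gamma/2)^{2r-1}\|p\|^2 .
\end{equation}
Let $N$ be the number of $i\in J$ with $W_i\ne\operatorname{sign}(p_i)$, where $\operatorname{sign}(0)=1$. For each of them, $|\eps_i-p_i|\ge|p_i|$. Suppose that $N\ge\max(2r,\gamma k)$. At least $N/2$ of these points have rank at least $N/2$ in the ordering of $|p|$. Lemma~\ref{lem.poly}(i) then gives
\[ Q_J(\eps)\ge\frac{\gamma k}{2}\,\kappa^{-2}(\gamma/2)^{2r-2}\|p\|_\infty^2, \]
which contradicts \eqref{eq.cone}.

So, under \eqref{eq.cone}, $(W_i)_{i\in J}$ is within Hamming distance $\max(2r,\gamma k)$ of a sequence with at most $2r$ sign changes. There are at most $2k^{2r}$ such sequences, and each of these Hamming balls has at most $(k+1)^{2r}+2^{kH(\gamma)}$ elements. Since the signs are independent of the moduli,
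\[ \E\Delta_J\le C'k^{4r}2^{-(1-\eta/2)k}\|\sigma\|_J^2, \]
with $C'$ depending only on $r$. Each point lies in at most $k$ cells of length $k$. Summing over $k\ge\ell$ gives a constant times $2^{-(1-\eta)\ell}\|\sigma\|^2$, which proves (b).

\medskip\noindent\emph{6. Short cells, in case (a).}
For $k<k_0$, we have $a^{2/(k-r)}\ge e^{1/(18r\kappa)}$. Hence
\[ \theta_k:=(2/w_k)^{1/2}\le\theta_0\,a^{-1/(k-r)}, \]
where $\theta_0$ can be made as small as we wish by enlarging $c$. We have $\Delta_J\le2\|\Pi_Jz\|^2$. Moreover, $\Delta_J>0$ implies $Q_J(z)<\theta_k^2\|\Pi_Jz\|^2$ and $M\|b\|_J^2<2\|\Pi_Jz\|^2$.

Take $M\ge M_1$ and $\theta_0\le\theta_1$, and apply Lemma~\ref{lem.gauss} below. Since $k-r\ge k/(r+1)$, the short cells contribute at most
\[ 2\sum_{k>r}k\bigl(C_1\theta_0^{1/(2r+2)}\bigr)^k\Bigl(\frac{\|\sigma\|^2}{a}+\|b\|^2\Bigr). \]
The series is at most $2$ when $C_1\theta_0^{1/(2r+2)}\le1/2$. This proves (a).
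\end{proof}

The last step needs to know how often Gaussian noise looks like a polynomial. For $r=1$ and $b=0$, the corresponding tail probability is that of Student's statistic under unequal variances, studied by Bakirov and Sz\'ekely \cite{BS}. We need a bound in expectation, for any degree and any misfit $b$.

\begin{lemma}\label{lem.gauss}
There are positive constants $M_1$, $C_1$ and $\theta_1<1$, depending only on $r$, with the following property. Let $J$ be an interval with $k>r$ points, let $b\in\R^J$, and let $z=b+\eps$ under \textup{(Ag)}. For $0<\theta\le\theta_1$, let $E$ be the event that $Q_J(z)<\theta^2\|\Pi_Jz\|^2$ and $M_1\|b\|^2<2\|\Pi_Jz\|^2$. Then
\[ \E\bigl[\|\Pi_Jz\|^2\one_E\bigr]\le C_1^k\bigl(\theta^{k-r}\|\sigma\|_J^2+\theta^{k/(2r+2)}\|b\|^2\bigr). \]
\end{lemma}

\begin{proof}
The letter $L$ denotes constants that depend only on $r$ and may change from line to line. Powers of $k$ are absorbed into $L^k$. Set
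\[ \alpha=\frac{2^{-r}}{\kappa},\qquad M_1=\frac{64(r+1)}{\alpha^2},\qquad\theta_1=\frac{\alpha}{4\sqrt{5(r+1)}}. \]
For $h\in\{2^j:j\in\mathbb Z\}$, let $E_h=E\cap\{h\le\|\Pi_Jz\|/\sqrt k<2h\}$. The expectation to be bounded is at most $4k\sum_hh^2\Prob(E_h)$. Only the values of $h$ with $M_1\|b\|^2<8kh^2$ contribute. Fix one of them and put $s=\theta h$.

\medskip\noindent\emph{1. Integration over polynomials.}
Let $\cP(h)=\{p\in\cP_J:\|p\|\ge h\sqrt k/2\}$. On $E_h$, every $p\in\cP_J$ within distance $s$ of $\Pi_Jz$ belongs to $\cP(h)$ and satisfies $\|z-p\|^2\le5ks^2$. With $dp$ the Lebesgue measure on $\cP_J$, Fubini's theorem gives
\begin{equation}\label{eq.smooth}
\Prob(E_h)\le Ls^{-r}\int_{\cP(h)}\Prob\bigl(\|z-p\|^2\le5ks^2\bigr)\,dp .
\end{equation}
We will use the bound
\begin{equation}\label{eq.exp}
\one\{\|z-p\|^2\le5ks^2\}\le e^{5k/2}\prod_{i\in J}e^{-(z_i-p_i)^2/(2s^2)}.
\end{equation}
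With $s_i^2=s^2+\sigma_i^2$, put
\[ G_i(y)=\E e^{-(z_i-y)^2/(2s^2)}=\frac{s}{s_i}\,e^{-(y-b_i)^2/(2s_i^2)}. \]
Whatever the value of $\sigma_i$, we have
\[ G_i(y)\le\min\Bigl(1,\frac{s}{|y-b_i|}\Bigr),\qquad\int_\R G_i=\sqrt{2\pi}\,s . \]

For $p\in\cP(h)$, rank the points of $J$ by increasing $|p_i|$, breaking ties by index. Let $A(p)$ be the set of points of rank at most $r$. Let $U(p)$ be the set of points of rank greater than $\max(r,k/2)$, so that $|U(p)|\ge k/(r+1)$. Since $\|p\|_\infty\ge h/2$, Lemma~\ref{lem.poly}(i) shows that the point $i$ of rank $j>r$ satisfies
\[ |p_i|\ge\lambda_jh,\qquad\text{where }\lambda_j=\frac{(j/k)^{r-1}}{2\kappa}. \]
In particular, $|p_i|\ge\alpha h$ on $U(p)$.

For any set $A$ of $r$ points of $J$, restriction to $A$ is a linear bijection from $\cP_J$ to $\R^A$. Its inverse has norm at most $\kappa k^r$, by Lemma~\ref{lem.poly}(i) with $j=r$. Changing variables and summing over the at most $k^r$ sets $A$, we get
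\begin{equation}\label{eq.int}
\int_{\cP(h)}\prod_{i\in A(p)}G_i(p_i)\,dp\le L^ks^r .
\end{equation}

\medskip\noindent\emph{2. The case $h<4\kappa k^{r-1}\|b\|$.}
The number of $i$ with $|b_i|>\alpha h/2$ is at most $32k/(M_1\alpha^2)=k/(2r+2)$. So at least $k/(2r+2)$ points of $U(p)$ satisfy $G_i(p_i)\le2\theta/\alpha\le1$. Bound the other factors outside $A(p)$ by $1$. Then \eqref{eq.smooth}, \eqref{eq.exp} and \eqref{eq.int} give $\Prob(E_h)\le L^k\theta^{k/(2r+2)}$. The sum of $h^2$ over the present range is at most $L^k\|b\|^2$. This yields the second term of the lemma.

\medskip\noindent\emph{3. The case $h\ge4\kappa k^{r-1}\|b\|$.}
Now the point $i$ of rank $j>r$ satisfies $|b_i|\le\lambda_jh/2\le|p_i|/2$, so that $G_i(p_i)\le2\theta/\lambda_j$. The numbers $2/\lambda_j$ exceed $1$, and
\[ \prod_{j=1}^k\frac{2}{\lambda_j}=(4\kappa)^k\Bigl(\frac{k^k}{k!}\Bigr)^{r-1}\le L^k . \]
If $\|z-p\|^2\le5ks^2$, some $u\in U(p)$ satisfies $|z_u-p_u|\le s\sqrt{5(r+1)}\le\alpha h/4$, and therefore $|\eps_u|\ge\alpha h/4$. Bounding the density of $\eps_u$ on this set gives
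\[ \E\Bigl[\one\{|\eps_u|\ge\alpha h/4\}\,e^{-(z_u-p_u)^2/(2s^2)}\Bigr]\le\theta\,\psi(h/\sigma_u),\qquad\psi(y)=ye^{-\alpha^2y^2/32}, \]
where $\psi(h/0)=0$. A union bound over $u$, together with \eqref{eq.exp} and independence, yields
\[ \Prob\bigl(\|z-p\|^2\le5ks^2\bigr)\le L^k\theta^{k-r}\sum_{u\in J}\psi(h/\sigma_u)\prod_{i\in A(p)}G_i(p_i). \]
By \eqref{eq.smooth} and \eqref{eq.int}, $\Prob(E_h)\le L^k\theta^{k-r}\sum_u\psi(h/\sigma_u)$. Since $h$ runs over a geometric sequence, $\sum_hh^2\psi(h/\sigma_u)\le L\sigma_u^2$. This yields the first term of the lemma.
\end{proof}

Since $\|\sigma\|^2\le n\sum_{I\in m}v_I$ for every $m$, the remainder in \eqref{eq.oracle} is absorbed by the main term whenever $\delta=O(1/n)$. For instance, take Gaussian errors, $a=n$, $\ell=r+1$ and the smallest factors allowed in (a). The algorithm then searches over all segmentations, and it is within $O(\ln n)$ of $R(m)$ for every $m$ whose cells have at least $r+\ln n$ points. Under symmetry alone, the same factor holds for $\ell\ge2\log_2n$, with no moment beyond the variance.

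Short cells are much more expensive. The next result shows that this is so for every estimator. It is a constrained risk inequality in the spirit of \cite{BL}.

\begin{theorem}\label{th.lower}
There are positive constants $a_0$ and $c_1$, depending only on $r$, with the following property. Assume \textup{(Ag)}, let $a\ge a_0$, and let $J$ be an interval with $\ell$ points, where $r<\ell\le\sqrt a$. Let $\widetilde\mu$ be an estimator such that $\E\|\widetilde\mu\|^2\le\|\sigma\|^2/a$ for every $\sigma$ when $\mu=0$. Then there is a signal $\mu$, lying in $\cP_J$ on $J$ and vanishing elsewhere, such that for $\sigma=\one_J$,
\[ \E\|\widetilde\mu-\mu\|^2\ge c_1\ell\bigl(a^{2/(\ell-r)}-1\bigr). \]
\end{theorem}

\begin{proof}
Put $d=\ell-r$ and $\beta=8r(r+1)$, and note that $\ell\le(r+1)d$.

\medskip\noindent\emph{1. Two experiments.}
Suppose that $A>0$ satisfies $\ell A^2\ge1$ and
\begin{equation}\label{eq.A}
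d\Bigl(\frac12\ln(1+A^2)+\frac{\beta A^2}{1+A^2}\Bigr)+\ln\bigl(64(1+A^{-2})\bigr)\le\ln a .
\end{equation}
Let $\tau^2=1+A^2$. Under $\Prob_0$, take $\mu=0$ and $\sigma=\tau\one_J$. Under $\Prob_1$, take $\sigma=\one_J$, and let $\mu$ be $A\sqrt\ell$ times a standard Gaussian vector of $\cP_J$.

Under both laws, $Y$ vanishes outside $J$ and is centered Gaussian on $J$. Under $\Prob_0$ it has variance $\tau^2$ in all directions. Under $\Prob_1$ it has variance $1+\ell A^2\ge\tau^2$ along $\cP_J$, and variance $1$ in the $d$ orthogonal directions. The likelihood ratio of $Y$ is therefore at most $\tau^d\exp(\|\Pi_JY\|^2/(2\tau^2))$.

Let $F=\{\|\widetilde\mu\|>A\sqrt\ell/4\}$. Markov's inequality gives
\[ \Prob_0(F)\le\frac{16(1+A^{-2})}{a},\qquad\Prob_1\bigl(\|\Pi_JY\|^2>16r\ell A^2\bigr)\le\frac18 . \]
Hence, by \eqref{eq.A},
\[ \Prob_1(F)\le\frac18+\tau^de^{\beta dA^2/\tau^2}\,\frac{16(1+A^{-2})}{a}\le\frac38 . \]
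On the other hand, $\Prob_1(\|\mu\|\ge A\sqrt\ell/2)\ge2\Phi(-1/2)>0.6$. So the loss is at least $\ell A^2/16$ with probability at least $1/5$, and the Bayes risk is at least $\ell A^2/80$.

\medskip\noindent\emph{2. Choice of $A$.}
Let $x=2(\ln a)/d$. If $x\ge2\beta+11$, take $1+A^2=e^{x-2\beta-10}$. Then $A\ge1$, and the left side of \eqref{eq.A} is at most $dx/2-5d+\ln128\le\ln a$.

If $x<2\beta+11$, take $A^2=x/(8\beta+8)$. For $a_0$ large, $\ell A^2\ge(\ln a)/(4\beta+4)\ge1$, so that $A^{-2}\le\ell\le\sqrt a$. The left side of \eqref{eq.A} is then at most $\frac14\ln a+\ln(64(1+\sqrt a))\le\ln a$, again for $a_0$ large.

In both cases, $A^2$ is at least a constant times $e^x-1=a^{2/d}-1$.
\end{proof}

We can now identify the price of unknown variances. Let $\cK_g$ be the infimum of the numbers $\cK$ for which some estimator $\widetilde\mu$ satisfies
\[ \E\|\widetilde\mu-\mu\|^2\le\cK\min_{m\in\cM}R(m) \]
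for every $\mu$ and every law of the errors allowed by (Ag). Define $\cK_s$ and $\cK_c$ likewise from (As) and (Ac). The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $r$.

\begin{theorem}\label{th.factor}
Assume that $r<\ell\le n^{1/3}$, that some partition in $\cM$ has a cell with exactly $\ell$ points, and that $n$ exceeds a constant depending only on $r$. Then
\[ \cK_g\asymp\ell\bigl(n^{2/(\ell-r+2)}-1\bigr),\qquad\cK_c\asymp\frac n\ell, \]
and, for every $\eta\in(0,1)$,
\[ \ln n+n2^{-\ell}\lesssim\cK_s\le C_{r,\eta}\bigl(\ln n+n2^{-(1-\eta)\ell}\bigr). \]
All the upper bounds are achieved by Algorithm~\ref{algo}.
\end{theorem}

\begin{proof}
Put $d=\ell-r$, $y=2(\ln n)/(d+2)$ and $\rho=\ell(e^y-1)$. Then $\rho\ge\ell y\ge\ln n$.

\medskip\noindent\emph{1. Upper bounds.}
Apply Theorem~\ref{th.oracle} with the smallest factors it allows, and use $\|\sigma\|^2\le nR(m)$. This gives the bounds on $\cK_s$ and $\cK_c$. In the Gaussian case, choose $a=n^{d/(d+2)}$. The sequence $t_k$ is decreasing, $t_\ell=c\rho$, and $n\delta=e^y\le2\rho$.

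\medskip\noindent\emph{2. Two values of the benchmark.}
Let $J$ be a cell with $\ell$ points in some $m_1\in\cM$. If $\mu$ is a polynomial of degree less than $r$ on $J$ and vanishes elsewhere, then $R(m_1)=1$ when $\sigma=\one_J$, and $R(m_1)=0$ when $\sigma=0$. If $\mu=0$, the one-cell partition gives $R=\|\sigma\|^2/n$.

\medskip\noindent\emph{3. Gaussian errors.}
Suppose that an estimator achieves a factor $\cK\le\rho$. It satisfies the risk assumption of Theorem~\ref{th.lower} with $a=n/\rho$. It is thus enough to check that $a\ge\max(a_0,\ell^2)$ and $\ell(a^{2/d}-1)\gtrsim\rho$.

First let $e^y\ge2(r+1)^2$. Then $\ell\le r+\ln n$ and $a\ge n^{d/(d+2)}/\ell\ge n^{1/3}/\ell$, which is large enough. Since $\ell\le(r+1)^d$, we have $a^{2/d}\ge e^y/(r+1)^2$. Hence $a^{2/d}-1\ge e^y/(2(r+1)^2)$.

Otherwise $\rho\le\ell ye^y\lesssim\ln n$. Then $a\ge n^{2/3}\ge\ell^2$ for large $n$, and $\ell(a^{2/d}-1)\ge2\ln a\gtrsim\rho$.

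\medskip\noindent\emph{4. Symmetric and centered errors.}
An estimator with a finite factor $\cK$ must return $\one_J$ when $Y=\one_J$, because the benchmark vanishes for $\mu=\one_J$ and $\sigma=0$. Now take $\mu=0$, with no noise outside $J$.

If the errors on $J$ are uniform signs, then $Y=\one_J$ with probability $2^{-\ell}$. So $\ell2^{-\ell}\le\cK\ell/n$, and $\cK_s\ge n2^{-\ell}$. Also, $\cK_s\ge\cK_g\gtrsim\ln n$.

If the errors on $J$ equal $1$ with probability $\ell/(\ell+1)$ and $-\ell$ otherwise, they are centered with variance $\ell$. Then $Y=\one_J$ with probability at least $1/e$. So $\ell/e\le\cK\ell^2/n$, and $\cK_c\ge n/(e\ell)$.
\end{proof}

For Gaussian errors, the optimal factor is of order $\ln n$ exactly when $\ell$ is at least of order $\ln n$. For symmetric errors and any fixed $\xi>0$, it is of order $\ln n$ when $\ell\ge(1+\xi)\log_2n$, and at least of order $n^\xi$ when $\ell\le(1-\xi)\log_2n$. We do not determine its exact order in the remaining window. For errors that are only centered, no logarithmic factor is possible in the range of the theorem.

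The lower bounds use only two partitions. Searching among exponentially many segmentations therefore costs no more, in order, than deciding about a single short cell. For trees, Theorem~\ref{th.factor} holds with the true risk $\E\|\muh_m-\mu\|^2$ in place of $R(m)$. In particular, the constant factor available for dyadic trees with homoscedastic noise \cite{Don} is lost when the variances are arbitrary.

\medskip

We finally turn to rates of convergence. Let $\nabla$ be the forward difference operator, and consider the total variation class
\[ \mathcal F(V)=\Bigl\{\mu\in\R^n:\ n^{r-1}\sum_{i=1}^{n-r}|\nabla^r\mu_i|\le V\Bigr\}. \]
With constant variance, its minimax rate is $n^{-2r/(2r+1)}$ \cite{MG}. The next result shows that this rate persists for unbounded noise levels with enough integrability, and gives the rate that replaces it otherwise.

\begin{theorem}\label{th.rates}
Fix $V,\sigma_*>0$ and $q\ge2$ with $q\ne q_r:=4r/(2r-1)$. Put
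\[ \nu=\min\Bigl\{\frac{2r}{2r+1},\ \frac{2r-1}{2r-1+2/q}\Bigr\}. \]
Let $n$ be a large power of two, and let $\ell$ be the power of two in $[2\log_2n,4\log_2n)$. Run Algorithm~\ref{algo} on the dyadic intervals of length at least $\ell$, with $t_k=c\ln n$ and $c$ given by Theorem~\ref{th.oracle}(b) for $\eta=1/2$. Under \textup{(As)},
\[ n^{-1}\E\|\muh-\mu\|^2\le C_2\Bigl(\frac{\ln n}{n}\Bigr)^{\nu}\qquad\text{whenever }\mu\in\mathcal F(V)\text{ and }\frac1n\sum_{i=1}^n\sigma_i^q\le\sigma_*^q . \]
Under the same constraints, every estimator has worst-case normalized risk at least $c_2n^{-\nu}$, even if the errors are Gaussian and $\sigma$ is known. The constants $c_2,C_2>0$ depend only on $r,q,V$ and $\sigma_*$.
\end{theorem}

\begin{proof}
In this proof, $O(\cdot)$ and $\asymp$ may depend on $r,q,V$ and $\sigma_*$. Write $t=c\ln n$.

\medskip\noindent\emph{1. A partition.}
For a cell $J$ of length $k$, let $V_J=n^{r-1}\sum|\nabla^r\mu_i|$, where the sum is over the $i$ such that $i$ and $i+r$ lie in $J$. Newton's interpolation formula gives
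\[ Q_J(\mu)\le x_J:=k(k/n)^{2r-2}V_J^2 . \]
Put $y_J=t\bar\sigma_J^2$. Starting from $[n]$, halve a cell $J$ as long as $x_J>y_J$ and $|J|>\ell$. A final cell $I$ with parent $J$ satisfies $y_I\le2y_J=2\min(x_J,y_J)$. It also satisfies $x_I\le y_I$, unless $|I|=\ell$. The resulting partition $m$ therefore has
\[ \sum_{I\in m}(x_I+y_I)\le2t\sigma_*^2+\ell V^2+8\sum_{J\in\cC}\min(x_J,y_J). \]
Here $v_I=\bar\sigma_I^2$, $t/\ell=O(1)$ and $\delta\le2/n$. By Theorem~\ref{th.oracle}(b), it is enough to show that the last sum is $O(n(t/n)^\nu)$.

\medskip\noindent\emph{2. Summation over scales.}
Let $T(u)$ be the contribution of the cells of length $nu$. Over these cells, $\sum V_J\le V$, $\sum\bar\sigma_J^2\le\sigma_*^2/u$ and $\sum\bar\sigma_J^q\le\sigma_*^q/u$. Let $\beta=(q-2)/(2q-2)$. Using $\min(x,y)\le x^\beta y^{1-\beta}$ and H\"older's inequality for the third bound, we get
\[ T(u)=O(t/u),\qquad T(u)=O(nu^{2r-1}),\qquad T(u)=O\bigl(n^\beta t^{1-\beta}u^{(2r-1)\beta-1/(q-1)}\bigr). \]
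The last exponent of $u$ has the sign of $q-q_r$. If $q>q_r$, use the first bound above $u_0=(t/n)^{1/(2r+1)}$ and the third one below. If $q<q_r$, use the third bound above $u_0=(t/n)^{1/(2r-1+2/q)}$ and the second one below. In both cases, the sums over dyadic $u$ are geometric and their total is $O(n(t/n)^\nu)$.

\medskip\noindent\emph{3. Lower bound.}
Fix a smooth nonzero function $\varphi$ supported in $(0,1)$. For $Nu\le1$ and $\omega\in\{0,1\}^N$, put
\[ \mu_i^\omega=\frac{c'u^{r-1}}{N}\sum_{j=1}^N\omega_j\,\varphi\Bigl(\frac{i}{nu}-j+1\Bigr),\qquad\sigma_i=\sigma_*(Nu)^{-1/q}\,\one\{i\le nNu\}. \]
The constraint on $\sigma$ holds. For a smooth function $f$, we have $n^{r-1}\sum_i|\nabla^rf(i/n)|\le\int|f^{(r)}|$, so $\mu^\omega\in\mathcal F(V)$ for a small constant $c'$. When $nu$ is large, each bump has squared norm $\asymp nu^{2r-1}/N^2$. If this is $O((Nu)^{-2/q})$, the argument of Proposition~\ref{prop.edge} shows that the Bayes risk is at least of order $nu^{2r-1}/N$. The choice $u=n^{-1/(2r+1)}$, $N=\lfloor1/u\rfloor$ gives the first exponent in $\nu$. The choice $u=n^{-1/(2r-1+2/q)}$, $N=1$ gives the second.
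\end{proof}

The algorithm uses none of $V$, $q$ and $\sigma_*$. For signals of bounded variation ($r=1$), the rate is $n^{-2/3}$ when $q>4$. It is $n^{-1/2}$ when only the average variance is bounded.

\section{Links with cross-validation}\label{sec.cv}

For $r=1$, Algorithm~\ref{algo} includes cross-validation performed inside each cell. Let $I$ have $k$ points, and let $1\le j<k$. Predict one observation of $I$ by the mean of $j$ others, and average the squared error over all possible choices. Let $\mathrm{CV}_j(I)$ be $k$ times this average.

Under a uniform permutation $\pi$ of $I$, a contrast $\sum_i\alpha_iY_{\pi(i)}$ with $\sum_i\alpha_i=0$ has second moment $\|\alpha\|^2Q_I(Y)/(k-1)$. Therefore
\[ \mathrm{CV}_j(I)=\frac{k}{k-1}\Bigl(1+\frac1j\Bigr)Q_I(Y)=\Bigl(1+\frac{t_k}{k}\Bigr)Q_I(Y),\qquad t_k=\frac{k(k+j)}{j(k-1)} . \]
Minimizing the sum of these criteria over $\cM$ is thus Algorithm~\ref{algo}, and the size of the training set determines $t_k$.

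Leave-one-out gives $t_k$ close to $2$ on long cells, far below the factors of Theorem~\ref{th.oracle}(a) and (b). Now take $c\ge2$ from Theorem~\ref{th.oracle}(b) with $\eta=1/2$. Assume that $\ell\ge\max(c\ln n,2\log_2n)$, and train on $j=\lfloor k/(c\ln n)\rfloor$ points of each cell. Then $c\ln n\le t_k\le8c\ln n$. For symmetric errors with arbitrary variances, it follows that
\[ \E\|\muh-\mu\|^2\le C'\ln n\,\min_{m\in\cM}R(m), \]
where $C'$ is a numerical constant. So cross-validation with a training fraction of order $1/\ln n$ can be minimized directly over all such segmentations. By Theorem~\ref{th.factor}, its factor has the optimal order for $\ell\le n^{1/3}$. This procedure differs from the two-step procedures of \cite{AC}, about which we make no claim.

On shorter cells, the penalty has more freedom than cross-validation. Even a single training point gives only $t_k\le3k$, whereas Theorem~\ref{th.oracle}(a) uses a power of $n$ when $k$ is bounded.

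Our constants are large, and we have not tried to optimize them. Their sharp values, and a data-driven calibration of $c$, remain open.

\end{document}
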